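# Frequently hypercyclic algebras for weighted shifts and for the differentiation operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falcó and Grosse-Erdmann characterized the Furstenberg families $\mathcal A$ for which a multiple $\lambda B$ of the backward shift on $\ell_p$ or $c_0$ has an algebra of $\mathcal A$-hypercyclic vectors under the coordinatewise product. We give a characterization for all weighted backward shifts, and show that the algebra can always be taken dense and free on continuum many generators. For weights of modulus at least one we obtain an explicit criterion. It produces frequently hypercyclic algebras on every $\ell_p$. For the Cauchy product, we prove that $\lambda B$ on $\ell_1$, $|\lambda|>1$, and the differentiation operator on $H(\mathbb C)$ have dense frequently hypercyclic algebras with infinitely many free generators.

## 1. Introduction

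Scalars are complex and sequences are indexed by $\mathbb N_0$. Throughout, $\mathcal A$ is a finitely invariant Furstenberg family. This is a nonempty family of infinite subsets of $\mathbb N_0$ that is stable under taking supersets and under *trimming*, that is, removing finitely many elements.

A vector $x$ is *$\mathcal A$-hypercyclic* for an operator $T$ if $\{n:T^nx\in U\}\in\mathcal A$ for every nonempty open set $U$. The sets of positive lower density give frequent hypercyclicity, and those of positive upper density give upper frequent hypercyclicity. An *$\mathcal A$-hypercyclic algebra* is a nonzero subalgebra, not required to be unital or closed, whose nonzero elements are all $\mathcal A$-hypercyclic. "Free" means free as a commutative algebra.

For nonzero weights $w=(w_n)_{n\ge1}$, put $v_0=1$, $v_n=w_1\cdots w_n$ and $W_n=|v_n|$. The weighted backward shift $B_w$ satisfies
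$$(B_w^nx)_j=\frac{v_{n+j}}{v_j}\,x_{n+j}.$$

### Previous results

Consider $\ell_p$, $1\le p<\infty$, or $c_0$, with the coordinatewise product. Falcó and Grosse-Erdmann [6, Theorem 2.4] proved that $\lambda B$, $|\lambda|>1$, has an $\mathcal A$-hypercyclic algebra if and only if there are pairwise disjoint sets $A(l,m)\in\mathcal A$, $l,m\geq 1$, such that
$$n'\ge n+l\quad\text{and}\quad n'\frac m{m'}\ge n+l+l'\qquad(n\in A(l,m),\ n'\in A(l',m'),\ n<n').$$
They showed that such algebras exist for the lower $\log^m$-densities, and that $\lambda B$ has no frequently hypercyclic algebra. They asked whether other weighted shifts have one.

Bayart, Costa Júnior and Papathanasiou [1] constructed one weighted shift on $c_0$ with a frequently hypercyclic algebra. They also obtained *upper* frequently hypercyclic algebras in the following cases:

* for the coordinatewise product, whenever $\sum_n v_n^{-1/m}e_n$ converges unconditionally for all $m$;
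* for the Cauchy product, for a class of shifts containing $\lambda B$ on $\ell_1$ and $D:f\mapsto f'$ on $H(\mathbb C)$.

The last result strengthens the theorem of Shkarin [7] and Bayart–Matheron [2, Theorem 8.26] that $D$ has a hypercyclic algebra. The recent general existence theorem in [4] concerns ordinary hypercyclicity.

To our knowledge, it has remained open whether any weighted shift on $\ell_p$ has a frequently hypercyclic algebra, for either product, and whether $D$ has one for the usual product of functions. We answer these questions positively.

### New results

An *$\mathcal A$-system* is a family of sets $A(l,m)\in\mathcal A$, $l,m\ge1$, such that the integer intervals $[n,n+l]$, indexed by the triples $(l,m,n)$ with $n\in A(l,m)$, are pairwise disjoint. We put
$$S(l,m)=\bigcup_{n\in A(l,m)}[n,n+l].$$
Let $R_l$ be the projection that sets the coordinates $0,\dots,l$ equal to zero.

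**Theorem A.** *Let $X=\ell_p$, $1\le p<\infty$, or $X=c_0$, with the coordinatewise product, and let $w$ be bounded. The following are equivalent.*

**(a)** *$B_w$ has an $\mathcal A$-hypercyclic algebra.*

**(b)** *$B_w$ has a dense $\mathcal A$-hypercyclic algebra that is free on continuum many generators.*

**(c)** *There is an $\mathcal A$-system such that the sequence $\xi$, given by $\xi_s=(l/W_s)^{1/m}$ on $S(l,m)$ and by $0$ outside these sets, belongs to $X$ and satisfies, for every $m$,*
$$\rho(l,m):=\sup_{n\in A(l,m)}\|R_lB_w^n\xi^m\|\longrightarrow0\qquad(l\to\infty).$$

*If $(1/W_n)_n\in X$, they are also equivalent to each of the following.*

**(d)** *There is $x\in X$ such that $x^k$ is $\mathcal A$-hypercyclic for infinitely many $k$.*

**(e)** *There is an $\mathcal A$-system such that*

* **(e1)** *$W^{-1/m}\mathbf 1_{S(l,m)}\in X$ for all $l,m$;*
* **(e2)** *$|n-n'|>\max(l,l')$ for distinct $n\in A(l,m)$ and $n'\in A(l',m)$;*
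* **(e3)** *$W_{s-n}\ge W_s^{1-1/m'}$ whenever $m<m'$, $n\in A(l,m)$, $s\in S(l',m')$ and $n<s$.*

Every frequently hypercyclic shift on $\ell_p$ satisfies $(1/W_n)_n\in\ell_p$, by Bayart and Ruzsa [3]. For $\lambda B$, condition (e1) is automatic and (e3) reads $s\ge m'n$. In that case (e) is an arithmetic criterion of the kind found in [6].

For monotone $W$ the auxiliary sets can be eliminated. Let $a=(a_n)_{n\ge1}$ be positive and nonincreasing, with $\Phi(N)=\sum_{n=1}^Na_n\to\infty$. Let $\mathcal A_a$ be the family of sets $E$ such that
$$\underline d_a(E):=\liminf_{N\to\infty}\frac1{\Phi(N)}\sum_{n\in E\cap[1,N]}a_n>0.$$

**Theorem B.** *In the setting of Theorem A, suppose that $|w_n|\ge1$ for all $n$. Consider the condition*
$$(W_n^{-\varepsilon})_n\in X\quad\text{for every }\varepsilon>0.\tag{G}$$

**(i)** *$B_w$ has a frequently hypercyclic algebra if and only if* (G) *holds and there is $\theta\in(0,1)$ such that, for every $\varepsilon\in(0,1)$, the set $\{s:W_{\lceil\theta s\rceil}\ge W_s^{1-\varepsilon}\}$ has positive lower density.*

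**(ii)** *Assume* (G). *Then $B_w$ has an $\mathcal A_a$-hypercyclic algebra if and only if there is $K\ge2$ such that, for every $\varepsilon\in(0,1)$,*
$$G_\varepsilon:=\{s\ge1:\ W_{s-n}\ge W_s^{1-\varepsilon}\text{ for all }n\ge0\text{ with }K\Phi(n)\le\Phi(s)\}\in\mathcal A_a.$$

The following consequences are immediate.

1. If $W_n=\exp(\log^2(n+1))$, then **$B_w$ has a frequently hypercyclic algebra on every $\ell_p$** and on $c_0$. Indeed, (G) holds and $\log W_{\lceil s/2\rceil}/\log W_s\to1$.
2. If $W_n=\exp(n^\gamma)$ with $0<\gamma\le1$, there is no such algebra, since $\log W_{\lceil\theta s\rceil}/\log W_s\to\theta^\gamma<1$.
3. Exponential growth of $W_n$ is not itself an obstruction. Let $w_n=1$ on the intervals $[4^k,2\cdot4^k)$ and $w_n=2$ elsewhere. Then the criterion in (i) holds with $\theta=2/3$.
4. The operator $\lambda B$ has an $\mathcal A_a$-hypercyclic algebra whenever $\Phi(2n)/\Phi(n)\to1$. Indeed, for large $s$ the inequality $2\Phi(n)\le\Phi(s)$ then forces $n\le\varepsilon s$. This covers the $\log^m$-densities of [6], and also $\Phi(n)\sim\exp(\log n/\log\log n)$.

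For the Cauchy product we identify a sequence with its power series. On $H(\mathbb C)$ this is the usual product of functions.

**Theorem C.** *Let $b:[0,\infty)\to(0,\infty)$ be nondecreasing with $b(2t)/b(t)\to1$ as $t\to\infty$, and suppose that $\log W_n\sim n\,b(n)$. Let $X=\ell_1$ or, if $b$ is unbounded, $X=H(\mathbb C)$, with the Cauchy product. Suppose that $B_w$ is continuous on $X$.*

*Then there is a dense sequence $(x_i)_{i\ge1}$ in $X$ such that $Q(x_1,\dots,x_d)$ is frequently hypercyclic for $B_w$ for every $d$ and every nonconstant polynomial $Q$ in $d$ variables.*

The choices $b=\log|\lambda|$ and $b(t)=\log(2+t)$ give the following.

**Corollary.** *For the Cauchy product, the operators $\lambda B$ on $\ell_1$, $|\lambda|>1$, and $D$ on $H(\mathbb C)$ have dense frequently hypercyclic algebras that are free on infinitely many generators.*

All proofs are self-contained. The use of special target vectors to separate return times, and of the lowest-degree term of a polynomial, comes from [6]. Producing free generators with multipliers that are constant on blocks follows [5]. For the Cauchy product, the devices of adding a distant monomial and isolating a top-degree term appear in [1, 2, 5]. The main new tool for Theorem C is Proposition 6. It prescribes the Taylor coefficients of many products simultaneously, on sets of positive lower density.

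## 2. Proof of Theorem A

We use repeatedly that if $|y|\le|x|$ coordinatewise and $x\in X$, then $y\in X$ and $\|y\|\le\|x\|$. Put $C_l=l+\max_{j\le l}W_j$.

**Lemma 1.** *Let $x\in X$ and $1\le k_1<k_2<\cdots$, and suppose that every $x^{k_m}$ is $\mathcal A$-hypercyclic. Then there is an $\mathcal A$-system such that*
$$|x_s|\le1\quad\text{and}\quad W_s|x_s|^{k_m}>C_l\qquad(s\in S(l,m)),\tag{1}$$
$$\|R_lB_w^nx^{k_m}\|<1/l\qquad(n\in A(l,m)).\tag{2}$$

*Proof.* Choose pairwise distinct integers $c_{l,j}>C_l+1$, for $l\ge1$ and $0\le j\le l$. The set
$$U_l=\{y\in X:\ |v_jy_j-c_{l,j}|<\tfrac12\ \ (0\le j\le l),\ \ \|R_ly\|<1/l\}$$
is nonempty and open. Let $A(l,m)=\{n:B_w^nx^{k_m}\in U_l\}\in\mathcal A$. If $s=n+j$ with $n\in A(l,m)$ and $0\le j\le l$, then
$$|v_sx_s^{k_m}-c_{l,j}|<\tfrac12.\tag{3}$$
Thus, for fixed $m$, the integer $s$ determines $(l,j)$ and hence $n$. So the intervals belonging to the same $m$ are pairwise disjoint.

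If $m<m'$ and $s\in S(l,m)\cap S(l',m')$, then (3) bounds $|x_s|^{k_{m'}-k_m}$ below by a positive constant independent of $s$. Since $x_s\to0$, this intersection is finite.

Enumerate the pairs $(l,m)$. Trim each $A(l,m)$ so that $S(l,m)$ misses the finitely many preceding sets $S(l',m')$, and so that $|x_s|\le1$ on $S(l,m)$. The result is a system satisfying (1) and (2). ∎

**(a) ⇒ (c).** All powers of a nonzero element $x$ of the algebra are nonzero, hence $\mathcal A$-hypercyclic. Apply Lemma 1 with $k_m=m$. Then $\xi\le|x|$ by (1), so $\xi\in X$, and $\rho(l,m)\le1/l$ by (2).

**(c) ⇒ (b).** Let $Y$ be a countable dense set of finitely supported sequences with $0\in Y$. Choose pairs $(y^{(l)},q_l)\in Y\times\mathbb N_0$, $l\ge1$, such that:

* every element of $Y\times\mathbb N_0$ occurs infinitely often;
* $y^{(l)}$ is supported in $[0,l]$, and $W_j|y^{(l)}_j|\le l$ for all $j$.

For $n\in A(l,m)$ and $0\le j\le l$, let $u_{n+j}$ be an $m$-th root of $v_jy^{(l)}_j/v_{n+j}$. Put $u_s=0$ elsewhere. Then $|u|\le\xi$.

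Let $Z$ be a multiplicatively independent subset of the unit circle with the cardinality of the continuum. One can take the numbers $e^{2\pi it}$, where $t\neq1$ runs through a basis of $\mathbb R$ over $\mathbb Q$ that contains $1$. For $\zeta\in Z$, define $u^{[\zeta]}\in X$ by $u^{[\zeta]}_s=\zeta^{q_l}u_s$ on $S(l,m)$, and by $0$ outside these sets.

Let $\zeta_1,\dots,\zeta_d\in Z$ be distinct, and let $Q\ne0$ be a polynomial without constant term. We show that $x=Q(u^{[\zeta_1]},\dots,u^{[\zeta_d]})$ is $\mathcal A$-hypercyclic. Let $Q_m(t)=\sum_{|\alpha|=m}\gamma_\alpha t^\alpha$ be the lowest nonzero homogeneous part of $Q$. The numbers $\zeta^\alpha=\zeta_1^{\alpha_1}\cdots\zeta_d^{\alpha_d}$ are distinct. By Vandermonde's determinant, there is $q\in\mathbb N_0$ with
$$c:=Q_m(\zeta_1^q,\dots,\zeta_d^q)=\sum_\alpha\gamma_\alpha(\zeta^\alpha)^q\ne0.$$
We can write $x=hu^m$, where $h$ is a bounded sequence and $h_s=c+O(|u_s|)$ on each set $S(l,m)$ with $q_l=q$.

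Fix $y\in Y$ and take $l$ with $(y^{(l)},q_l)=(y,q)$. For $n\in A(l,m)$ we have
$$(B_w^nx)_j=h_{n+j}y_j\quad(0\le j\le l),\qquad\|R_lB_w^nx\|\le\|h\|_\infty\,\rho(l,m).$$
Since $u_s\to0$, it follows that
$$\limsup_{n\to\infty,\ n\in A(l,m)}\|B_w^nx-cy\|\le\|h\|_\infty\,\rho(l,m).$$
Here $l$ can be taken arbitrarily large, and $cY$ is dense. Hence $x$ is $\mathcal A$-hypercyclic, and in particular nonzero. So the vectors $u^{[\zeta]}$ freely generate an $\mathcal A$-hypercyclic algebra.

To obtain density, take distinct $\zeta_i\in Z$, $i\ge1$, and a sequence $(p_i)$ listing each element of $Y$ infinitely often. Replace $u^{[\zeta_i]}$ by $p_i+i^{-1}u^{[\zeta_i]}$, and keep the other generators. The new generators form a dense set. A nonzero polynomial without constant term in the new generators differs by a finitely supported sequence from such a polynomial in the old generators. Finitely supported sequences are annihilated by a power of $B_w$, so (b) follows.

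The implications **(b) ⇒ (a) ⇒ (d)** are clear.

**(d) ⇒ (e).** Choose exponents with $x^{k_m}$ $\mathcal A$-hypercyclic and $k_m\ge mk_{m-1}$ for $m\ge2$. In particular $k_m\ge m$. Apply Lemma 1. On $S(l,m)$ we have $W_s>1$ and $W_s^{-1/m}\le W_s^{-1/k_m}\le|x_s|$, which gives (e1). By (2),
$$W_{s-n}\ge W_s|x_s|^{k_m}\qquad(n\in A(l,m),\ s>n+l).\tag{4}$$

Let $n\in A(l,m)$ and $n'\in A(l',m)$ with $n<n'$. Disjointness gives $n'-n>l$. By (4) and (1), $W_{n'-n}>C_{l'}$, which forces $n'-n>l'$. This is (e2).

In the situation of (e3), disjointness gives $s>n+l$. By (1), $|x_s|^{k_m}\ge W_s^{-k_m/k_{m'}}\ge W_s^{-1/m'}$. Now (4) gives (e3).

**(e) ⇒ (c), when $W^{-1}=(1/W_n)_n\in X$.** Choose strictly increasing integers $\kappa_l\ge l$ with $l\,\|R_{\kappa_l}W^{-1}\|\le2^{-l}$. Let $A'(l,m)$ be obtained by trimming $A(\kappa_l,2m)$. These sets form a system, with associated sets $S'(l,m)\subset S(\kappa_l,2m)$. By (e1), we may trim so that
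$$\|l^2W^{-1/(2m)}\mathbf 1_{S'(l,m)}\|\le2^{-l-m}.$$
Let $\sigma\in X$ be the sum of these disjointly supported vectors, and let $\xi$ be the sequence attached to the new system. On $S'(l,m)$ we have $\sigma_s\le1$. Hence $W_s\ge1$ there, and
$$\xi_s\le lW_s^{-1/m}\le\sigma_s/l\le1.$$
In particular $\xi\in X$.

Fix $n\in A'(l,m)$, and let $s\in S'(l',m')$ with $s>n+l$. The coordinate of index $s-n$ of $B_w^n\xi^m$ has modulus $t_s=W_s\xi_s^m/W_{s-n}$. Put $C=\sup_j1/W_j\ge1$.

* If $m<m'$, then (e3) gives $t_s\le W_s^{1/(2m')}\xi_s\le l'W_s^{-1/(2m')}\le\sigma_s$.
* If $m>m'$, then $W_s\xi_s^m=l'\xi_s^{m-m'}\le\sigma_s$, so $t_s\le C\sigma_s$.
* If $m=m'$, then $t_s=l'/W_{s-n}$, and $s-n>\kappa_{\max(l,l')}$ by (e2).

Therefore
$$\rho(l,m)\le C\|R_l\sigma\|+\sum_{l'\ge1}2^{-\max(l,l')}=C\|R_l\sigma\|+(l+1)2^{-l}\longrightarrow0.$$
This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

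A subset of $\mathbb N$ is *syndetic* if, for some $d$, it meets every interval of $d$ consecutive positive integers.

**Lemma 2.** *Let $\Gamma_1,\Gamma_2,\ldots\subset\mathbb N$ be syndetic. There are pairwise disjoint syndetic sets $I_t\subset\Gamma_t$ whose union contains no two consecutive integers.*

*Proof.* Choose integers $d_t\ge2$ with $d_{t+1}\ge6d_t$ such that $\Gamma_t$ meets every interval of $d_t$ positive integers.

Fix $T$. For $t=T,T-1,\dots,1$, put $V_t=\bigcup_{t<t'\le T}I_{t'}^T$. Choose $I_t^T\subset\Gamma_t\setminus V_t$ maximal subject to the condition that distinct points of $I_t^T\cup V_t$ are at distance at least $d_t$.

An interval of $6d_t$ integers contains at most one point of $V_t$, so one of its halves misses $V_t$. The middle third of that half contains a point of $\Gamma_t$. If the half missed $I_t^T$, this point could be added to $I_t^T$. Thus $I_t^T$ meets every interval of $6d_t$ positive integers.

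Now let $T\to\infty$ along a subsequence for which the indicator function of $I_t^T$ converges pointwise for every $t$. The limit sets have the required properties. ∎

**Proof of (ii).** The sequence $W$ is nondecreasing. By (G), $W_n\to\infty$, and the existence of an algebra is equivalent to (e).

*Necessity.* Take a system as in (e), and choose $K\ge2$ with $1/K<\underline d_a(A(1,1))$. Let $m\ge2$, and let $s\in A(1,m)$ be large. The last element $n_0$ of $A(1,1)\cap[0,s]$ satisfies $n_0<s$ and $K\Phi(n_0)>\Phi(s)$. If $K\Phi(n)\le\Phi(s)$, then $n<n_0$, and (e3) gives
$$W_{s-n}\ge W_{s-n_0}\ge W_s^{1-1/m}.$$
So $G_{1/m}$ contains all large elements of $A(1,m)$. Since $G_\varepsilon$ increases with $\varepsilon$, the condition follows.

*Sufficiency.* Normalize $a_1=1$. Put $a(E)=\sum_{n\in E}a_n$ and
$$J_i=\{n:K^i\le\Phi(n)<K^{i+1}\},\qquad i\ge1.$$
These are consecutive nonempty finite intervals. For $E\subset\mathbb N$ we claim that
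$$E\in\mathcal A_a\iff\{i:a(E\cap J_i)\ge cK^i\}\text{ is syndetic for some }c>0.\tag{5}$$
If the set on the right meets every interval of $d$ integers, then $\underline d_a(E)\ge cK^{-d-1}$. Conversely, let $\underline d_a(E)>2\delta>0$ and choose $d$ with $K^{-d}<\delta$. For large $i$ and $N\in J_i$ we have $a(E\cap[1,N])\ge2\delta K^i$. The integers preceding $J_{i-d}$ have total mass less than $\delta K^i$. So $E$ has mass at least $\delta K^i/(d+1)$ in one of $J_{i-d},\dots,J_i$. This proves (5).

For each $(l,m)$, let $\Gamma(l,m)$ be a syndetic set given by (5) for $E=G_{1/(2m)}$. Lemma 2 gives pairwise disjoint syndetic sets $I(l,m)\subset\Gamma(l,m)$ whose union contains no two consecutive integers. By (5),
$$G_{1/(2m)}\cap\bigcup_{i\in I(l,m)}J_i\in\mathcal A_a.$$
Let $A(l,m)$ consist of every $(l+1)$-th element of this set, starting with the first. Since $a$ is nonincreasing, $A(l,m)\in\mathcal A_a$. Since $W_{n+l}\le\|w\|_\infty^lW_n$ and $W_n\to\infty$, we may trim it so that
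$$n>2l\quad\text{and}\quad W_n^{1-1/(2m)}\ge W_{n+l}^{1-1/m}\qquad(n\in A(l,m)).$$

Distinct elements of $A(l,m)$ differ by more than $l$. Now let $n\in A(l,m)$ and $n'\in A(l',m')$, with $n<n'$ and $(l,m)\ne(l',m')$. They lie in intervals $J_i$ and $J_{i'}$ with $i'\ge i+2$, so $K\Phi(n)<\Phi(n')$. As $\Phi(2n)\le2\Phi(n)$, we get $n'>2n$, and hence $n'-n>\max(l,l')$. So we have a system satisfying (e2).

For such $n,n'$ and for $n'\le s\le n'+l'$, the fact that $n'\in G_{1/(2m')}$ gives
$$W_{s-n}\ge W_{n'-n}\ge W_{n'}^{1-1/(2m')}\ge W_s^{1-1/m'}.$$
This is (e3). Finally, (e1) follows from (G).

**Proof of (i).** We first show that (G) is necessary, arguing as in [6, Proposition 3.2]. The implications (a) ⇒ (d) ⇒ (e) did not use the assumption $W^{-1}\in X$. So a frequently hypercyclic algebra yields a system satisfying (e1). The $k$-th element of $A(1,m)$ is at most $Ck$ for some integer $C=C(m)$. By monotonicity, $(W_{Ck}^{-1/m})_k\in X$, and then $(W_n^{-1/m})_n\in X$. This is (G).

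Now apply (ii) with $a_n=1$. In that case $G_\varepsilon=\{s:W_{\lceil\theta s\rceil}\ge W_s^{1-\varepsilon}\}$ with $\theta=1-1/K$. These sets increase with $\theta$, so the restriction $K\ge2$ loses nothing. ∎

## 4. Proof of Theorem C

We construct the generators in stages. Stage $k$ changes only Taylor coefficients with indices in $[128^k,128^{k+1})$. A block of coefficients of a given finite set of products can be prescribed after a bounded number of preparatory stages. Products of high degree cause larger growth, so we treat them less often, but still periodically in $k$.

### 4.1. An algebra of power series

Write $\hat f(n)$ for the coefficient of $z^n$ in $f$, and put
$$\|f\|_r=\sum_n|\hat f(n)|r^n,\qquad[f]_N=\sum_{0\le n<N}\hat f(n)z^n.$$
The norm $\|\cdot\|_r$ is submultiplicative, also on Laurent polynomials. The *defining norms* of $X$ are $\|\cdot\|_1$ if $X=\ell_1$, and all $\|\cdot\|_r$ with $r\ge1$ if $X=H(\mathbb C)$. Note that $b(ct)/b(t)\to1$ for every $c>0$. Put
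$$N_k=128^k,\qquad r_k=e^{b(N_k)},\qquad\mu_k=N_k\,b(N_k).$$

Let $\mathcal E$ be the space of power series $f$ such that, for every $\varepsilon>0$,
$$|\hat f(n)|\le e^{-(1-\varepsilon)nb(n)}\quad\text{for all large }n.$$
Then $\mathcal E$ contains the polynomials, and $\mathcal E\subset X$. In the case of $D$, it is the space of entire functions of order at most one.

**Lemma 3.**

**(i)** *A power series $f$ belongs to $\mathcal E$ if and only if $\log^+\|[f]_{N_k}\|_{r_k}=o(\mu_k)$. Consequently, $\mathcal E$ is an algebra.*

**(ii)** *If $f\in\mathcal E$ and $\eta>0$, then $B_w^n\big(\sum_{s\ge(1+\eta)n}\hat f(s)z^s\big)\to0$ in $X$ as $n\to\infty$.*

**(iii)** *$\mathcal E$ contains a countable set $\mathcal P$ of periodic points of $B_w$ that is dense in $X$.*

*Proof.* (i) Let $f\in\mathcal E$ and $0<\varepsilon<1$. For all $n$ and $k$,
$$|\hat f(n)|r_k^n\le C_\varepsilon\exp\big(nb(N_k)-(1-\varepsilon)nb(n)\big).$$
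If $n\le\varepsilon N_k$, the exponent is at most $\varepsilon\mu_k$. If $\varepsilon N_k<n<N_k$ and $k$ is large, then $b(n)\ge(1-\varepsilon)b(N_k)$, so the exponent is at most $2\varepsilon\mu_k$. Summing over $n<N_k$ and using $\log N_k=o(\mu_k)$ gives the stated estimate.

Conversely, for $N_{k-1}\le n<N_k$ the estimate gives $\log|\hat f(n)|\le o(\mu_k)-nb(n)$. Since $\mu_k=O(nb(n))$, we get $f\in\mathcal E$. The last assertion follows from $\|[fg]_N\|_r\le\|[f]_N\|_r\|[g]_N\|_r$.

(ii) Fix a defining norm $\|\cdot\|_r$, and put $\gamma=\eta/(1+\eta)$. If $s\ge(1+\eta)n$, then $j=s-n\ge\gamma s$. For large $n$, uniformly in such $s$,
$$\frac{r^j}{W_j}\le e^{-jb(j)/2}\le e^{-\gamma sb(s)/4},\qquad|\hat f(s)|W_s\le e^{\gamma sb(s)/8}.$$
So the norm in question is at most $\sum_{s\ge n}e^{-\gamma sb(0)/8}$, which tends to $0$.

(iii) For a polynomial $y$ and an integer $q>\deg y$, $q\geq 1$, put
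$$g_q=\sum_{k\ge0}\ \sum_{j=0}^{q-1}\hat y(j)\frac{v_j}{v_{j+kq}}z^{j+kq}.$$
Then $B_w^qg_q=g_q$, and $|\hat g_q(n)|\le C_y/W_n$ with $C_y$ independent of $q$. Hence $g_q\in\mathcal E$. For each defining norm, $\|g_q-y\|_r\le C_y\sum_{n\ge q}r^n/W_n\to0$ as $q\to\infty$. It remains to let $y$ run through a countable dense set of polynomials. ∎

### 4.2. Two lemmas on polynomials

Let $P=(P_1,\dots,P_\tau)$ be a tuple of polynomials. Write $P^\alpha=P_1^{\alpha_1}\cdots P_\tau^{\alpha_\tau}$, with $P^0=1$. Let $e_i$ be the $i$-th unit multi-index. A term $\alpha_iP^{\alpha-e_i}$ is read as $0$ if $\alpha_i=0$. A finite nonempty set $\Lambda\subset\mathbb N_0^\tau$ is a *lower set* if $\alpha\in\Lambda$ and $\alpha_i\ge1$ imply $\alpha-e_i\in\Lambda$.

Given integers $1\le L\le N$, write $\pi g=\sum_{0\le n<L}\hat g(n)z^n$ for a Laurent series $g$.

**Definition.** The tuple $P$ *controls* $\Lambda$ with parameters $(L,N,H,r)$ if the following holds. For every family $(h_\alpha)_{\alpha\in\Lambda}$ of polynomials of degree less than $L$, there is a Laurent polynomial $g$, with exponents in $[L-N,L)$, such that
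$$\pi(P^\alpha g)=h_\alpha\quad(\alpha\in\Lambda),\qquad\|g\|_r\le H\max_\alpha\|h_\alpha\|_r.$$

Three facts follow directly from the definition.

* **(C1)** Every tuple controls $\{0\}$ if $H\ge1$: take $g=h_0$.
* **(C2)** Control is preserved when the $P_i$ are changed by polynomial multiples of $z^N$, because $z^Ng$ has only exponents $\ge L$. It is also preserved when $N$ or $H$ is increased.
* **(C3)** One may replace $r$ by $r'\ge r$ if $H$ is multiplied by $(r'/r)^N$. Indeed, $\|g\|_{r'}\le(r'/r)^N\|g\|_r$ and $\|h_\alpha\|_r\le\|h_\alpha\|_{r'}$.

In the next two lemmas we assume that $P$ controls the lower set $\Lambda$ with parameters $(L,N,H,r)$, and that
$$H\ge2,\qquad\deg P_j<N,\qquad\|P_j\|_r\le H\qquad(1\le j\le\tau).$$
For an integer $d\ge1$, a *$d$-extension* of $P$ is a tuple $F$ of polynomials such that
$$F_j\equiv P_j\pmod{z^N},\qquad\deg F_j<3N,\qquad\|F_j\|_r\le H^{2d+5}\qquad(1\le j\le\tau).$$
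The substitution $z\mapsto rz$ reduces both lemmas to the case $r=1$. In the proofs we assume this and drop the subscript on the norm.

**Lemma 4 (enlarging the controlled set).** *Fix $i$ and let $\Lambda'=\Lambda\cup(\Lambda+e_i)$. Suppose that $|\alpha|\le d$ on $\Lambda'$. Then some $d$-extension of $P$ controls $\Lambda'$ with parameters $(L,2N,H^{2d+5},r)$.*

*Proof.* Put $t=H^{2d+4}$, $F_i=P_i+tz^N$, and $F_j=P_j$ for $j\ne i$. This is a $d$-extension.

Let $(h_\alpha)_{\alpha\in\Lambda'}$ be data with $\max_\alpha\|h_\alpha\|\le1$. Using the control of $\Lambda$ twice, choose $g_0$ and then $g_1$, with exponents in $[L-N,L)$, such that for all $\beta\in\Lambda$,
$$\pi(P^\beta g_0)=h_\beta,\qquad\pi(P^\beta g_1)=\frac{h_{\beta+e_i}-\pi(P^{\beta+e_i}g_0)}{\beta_i+1}.$$
We can do this with $\|g_0\|\le H$ and $\|g_1\|\le H(1+H^{d+1})\le H^{d+3}$. Set
$$g=g_0+t^{-1}z^{-N}g_1.$$
Its exponents lie in $[L-2N,L)$, and $\|g\|\le H+1$.

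We have $F^\alpha\equiv P^\alpha+\alpha_itz^NP^{\alpha-e_i}\pmod{z^{2N}}$. Also, $\pi$ annihilates all polynomial multiples of $z^Ng_0$ and of $z^Ng_1$. Hence
$$\pi(F^\alpha g)=\pi(P^\alpha g_0)+\alpha_i\pi(P^{\alpha-e_i}g_1)+t^{-1}\pi(z^{-N}P^\alpha g_1).$$
Let $\alpha\in\Lambda'$. If $\alpha_i=0$, then $\alpha\in\Lambda$. If $\alpha_i\ge1$, then $\alpha-e_i\in\Lambda$. In both cases the first two terms add up to $h_\alpha$. The third term has norm at most $H^{2d+3}/t\le1/2$.

So arbitrary data can be matched up to an error of at most half their size. Apply the same procedure to the error, repeat, and sum the resulting geometric series. This gives an exact solution with exponents in $[L-2N,L)$ and norm at most $2(H+1)\le H^{2d+5}$. ∎

**Lemma 5 (prescribing a block).** *Suppose that $|\alpha|\le d$ on $\Lambda$. For $\alpha\in\Lambda\setminus\{0\}$, let $\varphi_\alpha$ be a power series with $\|[\varphi_\alpha]_{3N}\|_r\le H$. Then there is a $d$-extension $F$ of $P$ such that, for every $\alpha\in\Lambda\setminus\{0\}$, the coefficients of $F^\alpha$ and $\varphi_\alpha$ agree on $[2N,2N+L)$.*

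*Proof.* For $\alpha\in\Lambda\setminus\{0\}$, put
$$u_\alpha=\frac1{|\alpha|}\,\pi\big(z^{-2N}(\varphi_\alpha-P^\alpha)\big).$$
Put $u_\alpha=0$ for $\alpha\notin\Lambda$. Then $\|u_\alpha\|\le H+H^d\le H^{d+1}$. For each $i$, choose $g_i$ with exponents in $[L-N,L)$ such that
$$\pi(P^\beta g_i)=u_{\beta+e_i}\quad(\beta\in\Lambda),\qquad\|g_i\|\le H^{d+2}.$$
Let $F_i=P_i+z^{2N}g_i$. The correction $z^{2N}g_i$ has exponents in $[N+L,2N+L)$, so $F$ is a $d$-extension.

Any product of two corrections is divisible by $z^{2N+2L}$. Hence, for $\alpha\in\Lambda\setminus\{0\}$,
$$\pi\big(z^{-2N}(F^\alpha-P^\alpha)\big)=\sum_i\alpha_i\pi(P^{\alpha-e_i}g_i)=|\alpha|u_\alpha=\pi\big(z^{-2N}(\varphi_\alpha-P^\alpha)\big).$$
This is the required agreement of coefficients. ∎

### 4.3. Simultaneous interpolation

Put $\Lambda_\tau=\{0,1,\dots,\tau\}^\tau$. We identify multi-indices that differ only by trailing zeros.

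**Proposition 6.** *Let $\varphi_{\tau,\alpha}\in\mathcal E$ be given for all $\tau\ge1$ and $\alpha\in\Lambda_\tau\setminus\{0\}$. Then there are $f_1,f_2,\ldots\in\mathcal E$, numbers $\eta_\tau>0$, and infinite geometric progressions $\mathcal M_\tau\subset\mathbb N$ with the following property. For all $\tau$, all $\alpha\in\Lambda_\tau\setminus\{0\}$ and all $M\in\mathcal M_\tau$, the coefficients of $f^\alpha=f_1^{\alpha_1}\cdots f_\tau^{\alpha_\tau}$ and $\varphi_{\tau,\alpha}$ agree on $[M,(1+\eta_\tau)M)$.*

*Proof.* **Step 1: bounds for the data.** We have $\mu_{k+1}=O(\mu_k)$ and $N_{k+1}\log(r_{k+1}/r_k)=o(\mu_k)$. By Lemma 3(i), applied at index $k+1$, we also have $\log^+\|[\varphi_{\tau,\alpha}]_{3N_k}\|_{r_k}=o(\mu_k)$ for each $\tau$ and $\alpha$.

Any countable family of null sequences is eventually dominated by a single null sequence. So there are numbers $E_k\ge2$ such that
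$$\log E_k=o(\mu_k),\qquad E_k\ge(r_{k+1}/r_k)^{N_{k+1}},\tag{6}$$
and such that, for each $\tau$ and all sufficiently large $k$,
$$\|[\varphi_{\tau,\alpha}]_{3N_k}\|_{r_k}\le E_k\qquad(\alpha\in\Lambda_\tau\setminus\{0\}).\tag{7}$$
By (6),
$$\delta_k:=2\sum_{s=1}^k2^{-(k-s+1)}\frac{\log E_s}{\mu_s}\longrightarrow0.$$
Choose $k_1<k_2<\cdots$ such that, for all $k\ge k_\tau$, inequality (7) holds and $\delta_k\le16^{-\tau}$.

**Step 2: the schedule.** Say that $\tau$ *owns* stage $k$ if $k\ge k_\tau$ and $k\equiv2^{\tau-1}\pmod{2^\tau}$. Each stage has at most one owner. Put $c_k=8^\tau$ if $\tau$ owns $k$, and $c_k=1$ if $k$ has no owner. Define
$$H_1=1,\qquad H_{k+1}=(H_kE_k^2)^{c_k}.$$
We claim that
$$\log H_k=o(\mu_k).\tag{8}$$

Let $T_k=\#\{\tau:k_\tau\le k\}$, so that $T_k\to\infty$. A stage owned by $\tau$ is divisible by $2^{t-1}$ for $t=1,\dots,\tau$. Therefore, for $s\le k$,
$$\log_8(c_s\cdots c_k)\le\sum_{t=1}^{T_k}\#\{j\in[s,k]:2^{t-1}\mid j\}\le2(k-s+1)+T_k.$$
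Also $\mu_{k+1}\ge128^{k-s+1}\mu_s$. For $k\ge k_1$ it follows that
$$\frac{\log H_{k+1}}{\mu_{k+1}}=\frac2{\mu_{k+1}}\sum_{s=1}^kc_s\cdots c_k\log E_s\le8^{T_k}\delta_k\le2^{-T_k}.$$
This proves (8).

**Step 3: the construction.** Divide the stages owned by $\tau$, in their natural order, into *cycles* of $\tau^2+1$ stages. A cycle beginning at stage $k$ has a fixed block length $L=N_k$. It also has a current lower set $\Lambda\subset\mathbb N_0^\tau$, initially $\{0\}$.

At the first $\tau^2$ stages of the cycle we apply Lemma 4 and replace $\Lambda$ by $\Lambda'$, using each index $i=1,\dots,\tau$ exactly $\tau$ times. This turns $\Lambda$ into $\Lambda_\tau$. At the last stage we apply Lemma 5 with the series $\varphi_{\tau,\alpha}$.

Cycles of different owners are interleaved, so we must check that they do not interfere. We construct polynomials $P_i^{(k)}$, $i,k\ge1$, starting from $P_i^{(1)}=0$, such that the following hold just before stage $k$.

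* **(I1)** $\deg P_i^{(k)}<N_k$ and $\|P_i^{(k)}\|_{r_k}\le H_k$ for all $i$.
* **(I2)** For each cycle in progress, with owner $\tau$, length $L$ and current set $\Lambda$, the tuple $(P_1^{(k)},\dots,P_\tau^{(k)})$ controls $\Lambda$ with parameters $(L,N_k,H_k,r_k)$.

For a cycle that begins at stage $k$, (I2) holds by (C1).

If stage $k$ has no owner, change nothing. If $\tau$ owns it, apply the scheduled lemma to $(P_1^{(k)},\dots,P_\tau^{(k)})$ with
$$N=N_k,\qquad r=r_k,\qquad H=H_kE_k,\qquad d=\tau^2,$$
and leave the other polynomials unchanged. The hypotheses of the lemma follow from (I1), (I2) and (7). In either case, call the resulting polynomials $P_i^{(k+1)}$. They satisfy
$$P_i^{(k+1)}\equiv P_i^{(k)}\pmod{z^{N_k}},\qquad\deg P_i^{(k+1)}<3N_k<N_{k+1}.\tag{9}$$

By (9) and (C2), all other cycles retain their control, and in every cycle the parameter $N$ may then be raised to $N_{k+1}$. Since $2\tau^2+5\le8^\tau$, all norms and control constants at radius $r_k$ are at most $(H_kE_k)^{c_k}$. By (6) and (C3), passing to the radius $r_{k+1}$ multiplies them by at most $E_k$. They are then at most $H_{k+1}$. So (I1) and (I2) hold before stage $k+1$.

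**Step 4: the limit.** By (9), there are power series $f_i$ with $[f_i]_{N_k}=P_i^{(k)}$ for all $k$. They belong to $\mathcal E$ by (I1), (8) and Lemma 3(i).

A cycle of $\tau$ that begins at stage $k$ ends at stage $k'=k+\tau^22^\tau$. It produces the required coefficients on $[M,M+L)$, where $M=2N_{k'}$ and $L=N_k$. Since $M+L<N_{k'+1}$, later stages do not alter these coefficients. The ratio
$$\eta_\tau=L/M=\tfrac12\cdot128^{-\tau^22^\tau}$$
depends only on $\tau$. The successive values of $M$ form a geometric progression of ratio $128^{(\tau^2+1)2^\tau}$. ∎

### 4.4. Conclusion of the proof

Let $\mathcal P$ be as in Lemma 3(iii). There are countably many pairs $(\alpha,g)$ with $\alpha$ a nonzero multi-index and $g\in\mathcal P$. So we can choose the data in Proposition 6 such that, for each pair $(\alpha,g)$, there are infinitely many $\tau$ with
$$\alpha\in\Lambda_\tau,\qquad\varphi_{\tau,\alpha}=g,\qquad\varphi_{\tau,\beta}=0\quad(\beta\in\Lambda_\tau\setminus\{0,\alpha\}).\tag{10}$$
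Let $(f_i)$ be given by the proposition. Let $(p_i)$ list each member of a countable dense set of polynomials infinitely often. Choose $\varepsilon_i>0$ with $\varepsilon_if_i\to0$ in $X$. Then
$$x_i=p_i+\varepsilon_if_i$$
defines a sequence in $\mathcal E$ that is dense in $X$.

Let $Q$ be a nonconstant polynomial, and put $x=Q(x_1,\dots,x_d)$. Let $\alpha$ be the exponent of a monomial of maximal total degree in $Q$. Expanding gives a finite sum
$$x=cf^\alpha+\sum_{\beta\ne\alpha}\psi_\beta(z)f^\beta,$$
where $c\ne0$ is a constant and the $\psi_\beta$ are polynomials. Let $\Delta\geq 0$ be an integer bounding their degrees.

Let $U\subset X$ be nonempty and open. Choose $g\in\mathcal P$ with $cg\in U$, and let $q$ be a period of $g$. Choose $\tau$ satisfying (10) and so large that $\Lambda_\tau$ contains all the multi-indices in the sum above. Write $\eta=\eta_\tau$.

The series $u=x-cg$ belongs to $\mathcal E$. By Proposition 6, its coefficients vanish on $[M+\Delta,(1+\eta)M)$ for every $M\in\mathcal M_\tau$. Put
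$$A=q\mathbb N\cap\bigcup_{M\in\mathcal M_\tau}\big[M+\Delta,\ (1+\eta/2)M\big].$$
For large $M$, the interval attached to $M$ contains at least $\eta M/(4q)$ elements of $A$. Since $\mathcal M_\tau$ is a geometric progression, $A$ has positive lower density.

Define $\eta'>0$ by $1+\eta'=(1+\eta)/(1+\eta/2)$. For $n\in A$, the coefficients of $u$ vanish on $[n,(1+\eta')n)$. Moreover, $B_w^n$ annihilates all terms of degree less than $n$. By Lemma 3(ii), $B_w^nu\to0$ as $n\to\infty$ in $A$. Hence
$$B_w^nx=cg+B_w^nu\in U$$
for all large $n\in A$. So $x$ is frequently hypercyclic, and Theorem C is proved. ∎
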